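\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ei}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\En}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Parametric Competition for Arbitrary Drives and Arbitrary Initial States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the long-time form of every solution of a master equation with quadratic Hamiltonian and linear Lindblad operators, for any finite number of modes and any locally integrable time dependence. The evolution is asymptotically equivalent to a single explicit channel, which contains all that survives of the initial state. This fixes the von Neumann entropy of every finite-energy state, Gaussian or not, up to an error that tends to zero. For a thermal bath with damping constant $k$, the channel is a noisy homodyne measurement. It is nontrivial exactly when some nonzero classical trajectory is square integrable with weight $\ei^{2kt}$, which is a sharp criterion for the competition between instability and dissipation. We give closed formulas for the inverted oscillator and for the frequency $\omega_0\sqrt{1+\gamma t}$. In the second model with $\gamma>0$, the entropy grows as $\frac12\ln t$ however strong the damping is.
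\end{abstract}
\maketitle

\section{Introduction}

An unstable system amplifies its own fluctuations, while an environment damps them and adds noise. The balance between these effects is central to the quantum-to-classical transition, and it is usually measured by the von Neumann entropy. Zurek and Paz found that a weakly monitored inverted oscillator produces entropy at its instability rate \cite{ZP}. Later work on Gaussian states added friction and finite temperature \cite{KMH,MS}, and replaced the bath by an unstable partner system \cite{FR}. Souza, Faria and Nemes \cite{SFN} raised the question for non-autonomous Hamiltonians. They considered one mode in a Gaussian state and two frequency profiles, and reported that the entropy grows under weak damping and levels off under strong damping.

Less is known beyond Gaussian states. Brodier and Ozorio de Almeida obtained the long-time linear entropy of general pure states for one mode with constant coefficients \cite{BO}. For the von Neumann entropy, asymptotics that include the constant term are known for the heat semigroup \cite{KS,DT} and for the quantum-limited amplifier, where the Wehrl entropy appears \cite{DP}. In closed quadratic systems, the entanglement entropy of Gaussian states has linear and logarithmic terms \cite{BHY,HBMR}, and De Palma and Hackl extended the linear rate to all finite-energy pure states, with an error $o(t)$ \cite{DH}. The long-time theory of Gaussian semigroups is well developed when an invariant state exists \cite{GP}. Unstable semigroups have none, and for them Fagnola and Li recently constructed bounded eigenoperators from the unstable directions \cite{FL}.

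Here we ask three questions about a general non-autonomous quadratic dynamics with dissipation. What does the state look like at late times? What does it retain of the initial state? What is its entropy, including the constant term? We answer all three by constructing a \emph{terminal channel} $\Phi_\infty$. The state $\rho_t$ can be rebuilt from $\Phi_\infty\rho$ with vanishing error, and
\[
S(\rho_t)=S_\vac(t)+S(\Phi_\infty\rho)-S(\Phi_\infty\rho_\vac)+o(1),
\]
where $S_\vac(t)$ is the explicitly known entropy of the evolved vacuum. We assume neither periodicity, nor the existence of Lyapunov exponents, nor that the noise reaches every mode.

The method needs a comment, since covariance matrices do not determine the entropy of a non-Gaussian state. We compare whole channels instead, in the spirit of Le Cam's comparison of statistical experiments. The terminal channel is a quantum counterpart of the tail behaviour of classical Ornstein--Uhlenbeck processes, whose bounded harmonic functions are known to reflect the unstable directions \cite{PZ}. To pass from states to entropies we write entropy differences as mutual informations, a device familiar from classical sumset inequalities \cite{KM}, and use the phase-space convolution of Ref.~\cite{Wer}.

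Section \ref{solution} contains the two general theorems. Section \ref{results} applies them to the thermal bath and to the two models of Ref.~\cite{SFN}, and Section \ref{conclusion} summarizes the findings.

\section{Asymptotic solution for the state and its entropy}
\label{solution}

\subsubsection{Characteristic function --- Non-autonomous case}

Consider $N$ modes and put $n=2N$, $\hbar=1$. The quadratures $\hat x=(\hat q_1,\hat p_1,\dots,\hat q_N,\hat p_N)$ obey $[\hat x_j,\hat x_l]=i\Omega_{jl}$. The master equation is
\begin{equation}
\dot\rho=-i[\hat H,\rho]+\sum_j\Big(\hat L_j\rho\hat L_j^\dagger-\tfrac12\{\hat L_j^\dagger\hat L_j,\rho\}\Big),
\qquad \hat H=\tfrac12\hat x\cdot\mathbf H(t)\hat x,\quad \hat L_j=l_j(t)\cdot\hat x .
\label{master}
\end{equation}
We only assume that the real symmetric matrix $\mathbf H(t)$ and the matrix $\Gamma(t)=\sum_j\bar l_jl_j^T\ge0$ are locally integrable. The drift and diffusion matrices are $A=\Omega(\mathbf H+\im\Gamma)$ and $D=\Omega(\re\Gamma)\Omega^T$. Define
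\begin{equation}
\dot X_t=A(t)X_t,\quad X_0=1,\qquad G_t=\int_0^tX_s^{-1}D(s)X_s^{-T}\,ds .
\label{XG}
\end{equation}
The equation for the characteristic function $\chi(\xi)=\tr\rho\,\ei^{i\xi\cdot\hat x}$ is of first order and is solved along its characteristics, as in Ref.~\cite{BO}:
\begin{equation}
\chi_t(\xi)=\chi_0(X_t^T\xi)\exp\left(-\tfrac12\xi\cdot X_tG_tX_t^T\xi\right).
\label{chi}
\end{equation}
This defines the evolution $\rho_t=\Phi_t\rho$ for every initial state $\rho$.

It is convenient to use the comoving quadratures $X_t^{-1}\hat x$. Their characteristic function is $\chi_0(\xi)\ei^{-\xi\cdot G_t\xi/2}$ and their commutator matrix is $\Omega_t=X_t^{-1}\Omega X_t^{-T}$. Since $A\Omega+\Omega A^T=-2\Omega(\im\Gamma)\Omega^T$, we have
\begin{equation}
K_t:=G_t+\tfrac i2(\Omega_t-\Omega)=\int_0^tX_s^{-1}\Omega\,\Gamma(s)\,\Omega^TX_s^{-T}\,ds .
\label{Kt}
\end{equation}
Thus $K_t$ is Hermitian, positive semidefinite and nondecreasing in $t$. The proofs below rest on this monotonicity.

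The evolved vacuum is Gaussian, with covariance matrix $V_t=X_t(\frac12+G_t)X_t^T$. If $\nu_j\ge\frac12$ are the symplectic eigenvalues of $V_t$, its entropy is
\begin{equation}
S_\vac(t)=\sum_{j=1}^Nf(\nu_j),\qquad f(\nu)=(\nu+\tfrac12)\ln(\nu+\tfrac12)-(\nu-\tfrac12)\ln(\nu-\tfrac12).
\label{Svac}
\end{equation}
We recall that $\ln2\nu\le f(\nu)\le1+\ln\nu$, and that $f(\nu)=1+\ln\nu+o(1)$ as $\nu\to\infty$.

We write $\En(\rho)=\sum_j\tr\rho\,\hat x_j^2$ and say that $\rho$ has finite energy if $\En(\rho)<\infty$. For a probability measure $\mu$ on $\mathbb R^n$ we write $\En(\mu)=\int|\alpha|^2\mu(d\alpha)$ and $\mu*\rho=\int\rho_\alpha\,\mu(d\alpha)$, where $\rho_\alpha$ is $\rho$ displaced by $\alpha$. The centered Gaussian measure with covariance $a\cdot1$ is denoted by $g_a$. Applying $\|(\ei^{i\hat Z}-1)\psi\|\le\|\hat Z\psi\|$ to a purification $\psi$ gives $\|\rho_\alpha-\rho\|_1\le2|\alpha|\sqrt{\En(\rho)}$, and therefore
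\begin{equation}
\|\mu*\rho-\rho\|_1\le2\sqrt{\En(\mu)\En(\rho)} .
\label{disp}
\end{equation}

\subsubsection{Noise channels and the terminal channel}

Let $K=CC^\dagger$ be any positive semidefinite $n\times n$ matrix. Take $n$ ancillary modes $\hat b$ in the vacuum, and set
\[
\hat y=\hat x+C\hat b+\bar C\hat b^\dagger .
\]
Let $\Psi_K\rho$ be the state of the observables $\hat y$. Their commutator matrix is $\Omega+2\im K$ and their characteristic function is $\chi_\rho(\xi)\ei^{-\xi\cdot K\xi/2}$. By Eq.~\eqref{Kt}, $\Phi_t$ is $\Psi_{K_t}$ followed by the relabeling $\hat y\mapsto X_t\hat y$.

The matrix $\Omega+2\im K$ may be singular. In a suitable basis, $\hat y$ then consists of some canonical pairs and some classical variables $y$, which commute with all of $\hat y$. Concretely, one applies a Gaussian unitary to system and ancillas, keeps some modes, measures the positions $y$ of others, and discards the rest. The result is a hybrid state \cite{DW}, that is, a family $\varrho(y)\ge0$ of operators on the kept modes. It is determined by its characteristic function. Norm and entropy are given by
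\[
\|\varrho\|_1=\int\|\varrho(y)\|_1dy,\qquad S(\varrho)=-\int\tr\varrho(y)\ln\varrho(y)\,dy .
\]
A change of basis shifts $S$ by a constant, which cancels in all our formulas.

For finite-energy inputs $S$ is finite. Indeed, it is the differential entropy of $y$ plus the mean entropy of the conditional states. The first term is bounded above by the Gaussian value and below by the entropic uncertainty relation \cite{BBM}. The second lies between zero and the entropy of the kept modes.

Two operations on such systems are channels \cite{DW}: restricting to a subspace of the observables, and adding an independent noise of the above form. In particular,
\begin{equation}
K'\ge K\quad\Longrightarrow\quad\Psi_{K'}=(\text{a channel})\circ\Psi_K ,
\label{order}
\end{equation}
where the channel adds the noise with matrix $K'-K$. A small relative increase of the noise has a small effect, however large $K$ is.

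\begin{lemma}\label{small}
For all $K\ge0$ and $a>0$,
\[
\|\Psi_{K+a(1+\re K)}\rho-\Psi_K\rho\|_1\le na+2\sqrt{na\,\En(\rho)} .
\]
\end{lemma}

\begin{proof}
Give each ancilla a thermal occupation $a/2$. This turns $K$ into $(1+\frac a2)K+\frac a2\bar K=K+a\re K$. It moves the ancillary state by $2[1-(1+\frac a2)^{-n}]\le na$ in trace norm. The further noise $a\cdot1$ amounts to replacing $\rho$ by $g_a*\rho$, and Eq.~\eqref{disp} applies.
\end{proof}

Now consider the directions in which the accumulated noise stays bounded,
\begin{equation}
F=\Big\{\xi\in\mathbb R^n:\ \sup_t\,\xi\cdot G_t\xi<\infty\Big\}.
\end{equation}
This is a linear subspace. Let $\Pi$ be the orthogonal projector onto $F$, and $\Pi'=1-\Pi$. The matrix $\Pi K_t\Pi$ is nondecreasing and has bounded trace, so it converges to some $K_\infty\ge0$. We put $G_\infty=\re K_\infty$.

The \emph{terminal channel} $\Phi_\infty$ is $\Psi_{K_\infty}$ restricted to the observables $\xi\cdot\hat y$ with $\xi\in F$. If $F=\{0\}$, its output is trivial and has zero entropy.

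\subsubsection{Long-time form of the state}

\begin{theorem}\label{state}
There are channels $\mathcal M_t$, $\mathcal P_t$ and numbers $\delta_t\to0$, all independent of $\rho$, such that
\begin{equation}
\Phi_\infty=\mathcal M_t\Phi_t,\qquad
\|\Phi_t\rho-\mathcal P_t\Phi_\infty\rho\|_1\le\delta_t\sqrt{1+\En(\rho)} .
\label{equiv}
\end{equation}
For all states $\rho,\sigma$, of finite energy or not, $\|\Phi_t\rho-\mathcal P_t\Phi_\infty\rho\|_1\to0$ and
\begin{equation}
\lim_{t\to\infty}\|\rho_t-\sigma_t\|_1=\|\Phi_\infty\rho-\Phi_\infty\sigma\|_1 .
\label{dist}
\end{equation}
\end{theorem}

\begin{proof}
The channel $\mathcal M_t$ passes to the comoving quadratures, restricts to $F$, and adds the noise $K_\infty-\Pi K_t\Pi\ge0$.

To construct $\mathcal P_t$, fix $0<\epsilon\le1$ and write $\En=\En(\rho)$. We use twice the following consequence of the Schur complement criterion:

$(*)$ If $T$ is Hermitian and $\Pi T\Pi\ge c\,\Pi$ with $c>0$, then $T+L\Pi'\ge0$ for all large $L$.

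\emph{Step 1: an auxiliary channel close to $\Phi_\infty$.} Set
\[
B_L=K_\infty+\epsilon\Pi+\tfrac i2(\Pi\Omega\Pi-\Omega)+L\Pi' .
\]
By $(*)$, $B_{L_0}\ge0$ for some $L_0>0$. For $L\ge L_0$, the output of $\Psi_{B_L}$ has commutator matrix $\Pi(\Omega+2\im K_\infty)\Pi$. Hence $w=\Pi'\hat y$ is a classical variable. The marginal on $F$ is $\Phi_\infty(g_\epsilon*\rho)$, which is within $2\sqrt{n\epsilon\En}$ of $\Phi_\infty\rho$.

At $L=L_0$ the mean of $|w|^2$ is at most $\En+nL_0$. Raising $L$ to $L_0+L_1$ adds to $w$ an independent Gaussian variable, whose law we call $g'$. It is centered and has covariance $L_1\Pi'$. By Pinsker's inequality, translating $g'$ by $w$ moves it by at most $|w|/\sqrt{L_1}$ in $L^1$ norm. We choose $L_1=(1+nL_0)/\epsilon^2$, put $B=B_{L_0+L_1}$, and average over $w$. This gives
\begin{equation}
\|\Psi_B\rho-\Phi_\infty\rho\otimes g'\|_1\le2\sqrt{n\epsilon\En}+\epsilon\sqrt{1+\En} .
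\label{step1}
\end{equation}

\emph{Step 2: the true dynamics is eventually almost as noisy.} We claim that, for all large $t$,
\begin{equation}
K_t':=K_t+3\epsilon(1+G_t)\ge B .
\label{step2}
\end{equation}
Choose $s$ with $\Pi K_s\Pi\ge K_\infty-\epsilon\Pi$. Then $T=K_s+\frac52\epsilon-B$ satisfies $\Pi T\Pi\ge\frac12\epsilon\Pi$, so $T+L_2\Pi'\ge0$ for some $L_2$ by $(*)$. Next consider the sets
\[
\big\{\xi\in\mathbb R^n:\ |\xi|=1,\ \ 3\epsilon\,\xi\cdot G_t\xi+\tfrac12\epsilon\le L_2|\Pi'\xi|^2\big\}.
\]
They are compact and decrease with $t$. A vector in all of them would lie in $F$, and then the inequality would give $\epsilon\le0$. So they are empty for large $t$, which implies $3\epsilon G_t+\frac12\epsilon\ge L_2\Pi'$. Together with $K_t\ge K_s$, this gives $K_t'-B\ge T+L_2\Pi'\ge0$.

\emph{Step 3: reconstruction.} Let $\mathcal P_{t,\epsilon}$ append an independent classical variable with law $g'$, add the noise $K_t'-B$, and relabel by $X_t$. The output is an ordinary $N$-mode state, because $\im K_t'=\im K_t$. By Eqs.~\eqref{order} and \eqref{step1}, and Lemma \ref{small} with $a=3\epsilon$,
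\[
\|\Phi_t\rho-\mathcal P_{t,\epsilon}\Phi_\infty\rho\|_1
\le2\sqrt{n\epsilon\En}+\epsilon\sqrt{1+\En}+3n\epsilon+2\sqrt{3n\epsilon\En}
\le10n\sqrt{\epsilon(1+\En)} .
\]
This holds beyond a time that depends on $\epsilon$ but not on $\rho$. Letting $\epsilon$ tend to zero slowly enough with $t$ proves Eq.~\eqref{equiv}.

Finite-energy states are dense and channels contract the trace norm, so the convergence extends to all states. In Eq.~\eqref{dist}, contractivity of $\mathcal M_t$ gives the lower bound and that of $\mathcal P_t$ gives the upper bound.
\end{proof}

\subsubsection{Von Neumann entropy}

Theorem \ref{state} does not by itself control the entropy, since the energy of $\rho_t$ may diverge arbitrarily fast. We therefore express the entropy through quantities that are stable under trace-norm perturbations. Three known facts are needed.

\begin{enumerate}
\item[(a)] The Holevo information of an ensemble, which is the mean relative entropy of its members to their average, does not increase under channels \cite{OP}.
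\item[(b)] The entropy of $N$ modes is continuous in trace norm on each set $\{\En\le\text{const}\}$ \cite{Win}.
\item[(c)] The Holevo information $I\{\pi_j,\sigma_j\}$ of a finite ensemble with fixed weights $\pi_j$ is uniformly continuous in the states $\sigma_j$. The modulus of continuity depends only on the number of states, also in infinite dimensions \cite{Shi}.
\end{enumerate}

\begin{theorem}\label{entropy}
For every equation of the form \eqref{master} and every initial state of finite energy,
\begin{equation}
\lim_{t\to\infty}\big[S(\rho_t)-S_\vac(t)\big]=S(\Phi_\infty\rho)-S(\Phi_\infty\rho_\vac).
\label{main}
\end{equation}
\end{theorem}

\begin{proof}
Let $\Psi$ be $\Phi_t$ or $\Phi_\infty$. Displacing the input of $\Psi$ displaces its output and leaves the output entropy unchanged. Thus, if $\En(\mu)$ and $\En(\sigma)$ are finite,
\[
I_\Psi(\mu,\sigma):=S(\Psi(\mu*\sigma))-S(\Psi\sigma)
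\]
is the Holevo information of the ensemble $\{\mu(d\alpha),\Psi\sigma_\alpha\}$.

Let $Q_\rho$ be the Husimi distribution of $\rho$, whose characteristic function is $\chi_\rho(\xi)\ei^{-|\xi|^2/4}$. It has a finite second moment. Comparing characteristic functions shows that $Q_\rho*\rho_\vac=g_1*\rho$. Consequently
\begin{equation}
S(\Psi\rho)-S(\Psi\rho_\vac)=I_\Psi(Q_\rho,\rho_\vac)-I_\Psi(g_1,\rho).
\label{twoI}
\end{equation}
It is enough to prove that $I_{\Phi_t}(\mu,\sigma)\to I_{\Phi_\infty}(\mu,\sigma)$ whenever $\En(\mu)$ and $\En(\sigma)$ are finite. The inequality $I_{\Phi_t}\ge I_{\Phi_\infty}$ follows from (a) and $\Phi_\infty=\mathcal M_t\Phi_t$.

For the converse, fix $\eta>0$. Partition $\mathbb R^n$ into finitely many cells, with a point $\alpha_j$ assigned to each, so that the law $\mu'$ of the rounding error $\alpha-\alpha_{j(\alpha)}$ has $\En(\mu')\le\eta$. Fine cells inside a large ball will do, with the point $0$ assigned to the exterior. Let $\pi_j$ be the probability of cell $j$, let $\mu_j$ be $\mu$ conditioned on it, and put $\sigma_j=\mu_j*\sigma$. Adding and subtracting $\sum_j\pi_jS(\Psi\sigma_j)$ gives
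\begin{equation}
I_\Psi(\mu,\sigma)=I\{\pi_j,\Psi\sigma_j\}+\sum_j\pi_jI_\Psi(\mu_j,\sigma).
\label{chain}
\end{equation}
By (a), invariance under displacements and concavity of $S$, the last sum obeys
\[
0\le\sum_j\pi_jI_\Psi(\mu_j,\sigma)\le\sum_j\pi_j\big[S(\mu_j*\sigma)-S(\sigma)\big]\le S(\mu'*\sigma)-S(\sigma).
\]
The right-hand side does not depend on $t$. It tends to zero with $\eta$, by Eq.~\eqref{disp} and (b).

For the first term of Eq.~\eqref{chain} we use Theorem \ref{state} with (c), then (a), and then Eq.~\eqref{chain} for $\Phi_\infty$:
\[
I\{\pi_j,\Phi_t\sigma_j\}=I\{\pi_j,\mathcal P_t\Phi_\infty\sigma_j\}+o(1)
\le I\{\pi_j,\Phi_\infty\sigma_j\}+o(1)\le I_{\Phi_\infty}(\mu,\sigma)+o(1).
\]
Letting first $t\to\infty$ and then $\eta\to0$ completes the proof.
\end{proof}

Correlations are covered as well. Suppose that the system shares a finite-energy state with finitely many spectator modes. The joint terminal channel is $\Phi_\infty\otimes\mathrm{id}$. Apply Eq.~\eqref{main} to the system alone and to the joint state, and subtract. The vacuum terms cancel, so the mutual information with the spectators converges to its value at the output of $\Phi_\infty$.

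Two known cases serve as checks. For the heat semigroup $F=\{0\}$, and the entropy becomes independent of the initial state \cite{KS,DT}. For the quantum-limited amplifier $F=\mathbb R^n$, $\Omega_t\to0$ and $G_\infty=\frac12$. Then $\Phi_\infty$ is heterodyne detection, and Eq.~\eqref{main} gives the Wehrl entropy limit \cite{DP}.

\section{Results}
\label{results}

\subsubsection{Competition with a thermal bath}

As in Ref.~\cite{SFN}, let each mode have the Lindblad operators $\sqrt{2k(\bar n_B+1)}\,\hat a$ and $\sqrt{2k\bar n_B}\,\hat a^\dagger$, with $\hat a=(\hat q+i\hat p)/\sqrt2$ and $k>0$. Put $\kappa=k(2\bar n_B+1)$. Then $D=\kappa\cdot1$ and $X_t=\ei^{-kt}R_t$, where $R_t$ is the undamped classical flow of the arbitrary Hamiltonian $\hat H(t)$. Define
\begin{equation}
Z=\Big\{z\in\mathbb R^n:\ \int_0^\infty\ei^{2ks}|R_sz|^2ds<\infty\Big\},
\label{Z}
\end{equation}
and let $h(p)=-\int p\ln p$ denote differential entropy.

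\begin{corollary}\label{thermal}
Let $z_1,\dots,z_d$ be a basis of $Z$. The quadratures $(\Omega z_j)\cdot\hat x$ commute, so $d\le N$. Let $p_\rho$ be their joint distribution in the state $\rho$, convolved with the centered Gaussian of covariance $\kappa\int_0^\infty\ei^{2ks}R_sz_j\cdot R_sz_l\,ds$. There are Gaussian states $\tau_t(y)$, independent of $\rho$, such that for every $\rho$
\begin{equation}
\Big\|\rho_t-\int p_\rho(y)\,\tau_t(y)\,dy\Big\|_1\to0 .
\label{mixture}
\end{equation}
If $\rho$ has finite energy, then
\begin{equation}
S(\rho_t)=S_\vac(t)+h(p_\rho)-h(p_\vac)+o(1).
\label{Sthermal}
\end{equation}
All initial states become indistinguishable if and only if $Z=\{0\}$. In that case the two terms $h$ are absent and the integral in Eq.~\eqref{mixture} is a single Gaussian state.
\end{corollary}

\begin{proof}
Since $R_s$ is symplectic, $R_s^{-T}\Omega=\Omega R_s$. Hence
\begin{equation}
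(\Omega z)\cdot G_t(\Omega z')=\kappa\int_0^t\ei^{2ks}R_sz\cdot R_sz'\,ds ,
\label{Gz}
\end{equation}
and $F=\Omega Z$. The matrix $\Pi\Omega_t\Pi=\ei^{2kt}\Pi\Omega\Pi$ converges, so $\Pi\Omega\Pi=0$ and $K_\infty$ is real. Thus $\Phi_\infty\rho$ is the classical density $p_\rho$.

The channel $\mathcal P_t$ only adds Gaussian noise and relabels, so it maps each value $y$ to a Gaussian state $\tau_t(y)$. Theorems \ref{state} and \ref{entropy} give the two formulas. The last statement follows from Eq.~\eqref{dist}, because for $d\ge1$ a displacement along $F$ changes $p_\rho$.
\end{proof}

When the instability wins, therefore, the bath effectively performs a noisy homodyne measurement on the initial state. At late times the non-Gaussian features survive only in the classical weights $p_\rho$.

For one mode, the full entropy can be read off from two classical trajectories.

\begin{corollary}\label{onemode}
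Let $N=1$ and let $\rho$ have finite energy. If $Z=\{0\}$, then
\[
S(\rho_t)=f\Big(\ei^{-2kt}\sqrt{\det(\tfrac12+G_t)}\Big)+o(1).
\]
Otherwise, let $z$ span $Z$ and choose $z'$ with $z\cdot\Omega z'=1$. Then the entropy diverges, and
\begin{equation}
S(\rho_t)=-2kt+\tfrac12\ln\frac{\ei\,J(t)}{2\pi}+h(p_\rho)+o(1),\qquad
J(t)=\kappa\int_0^t\ei^{2ks}|R_sz'|^2ds .
\label{Sone}
\end{equation}
\end{corollary}

\begin{proof}
The first case follows from Eqs.~\eqref{Svac} and \eqref{Sthermal}. In the second case $z'\notin Z$, so $J\to\infty$. Write $\frac12+G_t$ in the basis $\Omega z,\Omega z'$, which has determinant one. The first diagonal entry tends to the variance $v$ of $p_\vac$, and the second is $J+O(1)$. The off-diagonal entry is $o(\sqrt J)$: split the integral \eqref{Gz} at a large fixed time and apply the Cauchy--Schwarz inequality to the tail. The symplectic eigenvalue of $V_t$ is therefore $\nu=\ei^{-2kt}\sqrt{vJ}\,(1+o(1))$.

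Conservation of the symplectic product gives $|R_sz||R_sz'|\ge1$, and so
\[
\Big(\int_{t-1}^t\ei^{2ks}ds\Big)^2\le\frac{J(t)}\kappa\int_{t-1}^t\ei^{2ks}|R_sz|^2ds .
\]
The last integral tends to zero, hence $\nu\to\infty$. It remains to insert $S_\vac=1+\ln\nu+o(1)$ and $h(p_\vac)=\frac12\ln(2\pi\ei v)$ in Eq.~\eqref{Sthermal}.
\end{proof}

\subsubsection{Growth laws for many modes}

Theorem \ref{entropy} and the bounds on $f$ give, for any equation \eqref{master} and any finite-energy state,
\begin{equation}
S(\rho_t)=\ln\det X_t+\tfrac12\ln\det(1+2G_t)+O(1).
\label{O1}
\end{equation}
The growth laws now reduce to matrix estimates of a kind standard in linear control theory.

\begin{corollary}
Let $\rho$ have finite energy.

(i) Suppose that the coefficients of Eq.~\eqref{master} have period $T$. Let $M=X_T$, and let $\mathcal C$ be the smallest $M$-invariant subspace containing the range of $G_T$. Then $S(\rho_t)=rt+c\ln t+O(1)$, with
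\[
r=\frac1T\Big(\ln\det M-\sum_{|\beta|<1}\ln|\beta|\Big),\qquad c=\frac12\sum\ell^2 .
\]
The first sum runs over the eigenvalues $\beta$ of $M|_{\mathcal C}$, with multiplicity. The second runs over the sizes $\ell$ of its Jordan blocks with $|\beta|=1$.

(ii) For the thermal bath, suppose that the flow is Lyapunov regular, in the sense that $\ln\|R_t\ei^{-\Lambda t}\|$ and $\ln\|\ei^{\Lambda t}R_t^{-1}\|$ are $o(t)$ for a symmetric matrix $\Lambda$ with eigenvalues $\lambda_j$. Then
\[
\lim_{t\to\infty}S(\rho_t)/t=\sum_j\max(\lambda_j-k,0).
\]
\end{corollary}

\begin{proof}
(i) We have $G_{mT}=\sum_{j<m}M^{-j}G_T(M^{-j})^T$, which is supported on $\mathcal C$. By the Cayley--Hamilton theorem, $G_{nT}$ is positive definite on $\mathcal C$. Put $Y=(M|_{\mathcal C})^{-1}$ and $W_m=\sum_{j<m}Y^jY^{j\dagger}$. It follows that $c_1W_{m-n}\le G_{mT}\le c_2W_m$ on $\mathcal C$, with $c_1,c_2>0$.

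Changing the basis in which $W_m$ is defined only changes these constants. So we may take $Y$ to be a direct sum of blocks $\beta^{-1}\ei^{\mathsf N}$, where $\mathsf N$ is a nilpotent Jordan block of size $\ell$. Up to bounded factors, such a block contributes to $\det W_m$ as follows.
\begin{itemize}
\item If $|\beta|>1$, the sum converges and the contribution is $1$.
\item If $|\beta|<1$, then $Y^{-m}W_mY^{-m\dagger}$ converges to a positive definite matrix. The contribution is $|\beta|^{-2\ell m}$.
\item If $|\beta|=1$, divide row and column $j$ by $m^{\ell-j+1/2}$. The block converges to the Gram matrix of the functions $s^{\ell-j}/(\ell-j)!$ on $[0,1]$. The contribution is $m^{\ell^2}$.
\end{itemize}
Now use Eq.~\eqref{O1}, and the monotonicity of $G_t$ between multiples of $T$.

(ii) The matrix $R_s^{-1}R_s^{-T}$ lies between $\ei^{-o(s)}\ei^{-2\Lambda s}$ and $\ei^{o(s)}\ei^{-2\Lambda s}$. Thus $\frac1{2t}\ln\det(1+2G_t)\to\sum_j\max(k-\lambda_j,0)$. Since $\det R_t=1$, we have $\sum_j\lambda_j=0$ and $\ln\det X_t=t\sum_j(\lambda_j-k)$. Adding the two terms gives the claim.
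\end{proof}

\subsubsection{The Inverted Harmonic Oscillator}

From now on the mass and $\omega_0$ are set to one, the bath is thermal, and $\rho$ is any finite-energy state. For $\hat H=(\hat p^2-\hat q^2)/2$, the vectors $z=(1,-1)/\sqrt2$ and $z'=(1,1)/\sqrt2$ evolve as $\ei^{-t}z$ and $\ei^tz'$. So $Z\ne\{0\}$ exactly when $k<1$.

For $k<1$ we have $J\sim\kappa\,\ei^{2(1+k)t}/[2(1+k)]$, and Eq.~\eqref{Sone} applies. For $k\ge1$ we only need the vacuum. Its covariance matrix is diagonal in the quadratures $(\hat q\pm\hat p)/\sqrt2$, with variances obeying $\dot v_\pm=2(\pm1-k)v_\pm+\kappa$. Altogether,
\begin{equation}
S(\rho_t)=o(1)+
\begin{cases}
(1-k)t+\frac12\ln\dfrac{\ei\,\kappa}{4\pi(1+k)}+h(p_\rho), & k<1,\\[8pt]
\frac12\ln t+1+\ln(\bar n_B+\frac12), & k=1,\\[6pt]
f\Big(\dfrac{(\bar n_B+\frac12)k}{\sqrt{k^2-1}}\Big), & k>1 .
\end{cases}
\label{IHO}
\end{equation}
Here $p_\rho$ is the initial distribution of $(\hat q+\hat p)/\sqrt2$, convolved with a Gaussian of variance $\kappa/[2(1-k)]$. This confirms the threshold $k=\omega_0$ of Ref.~\cite{SFN} for all finite-energy states, and gives the entropy on both sides of it and at the threshold itself.

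The term $h(p_\rho)$ is not a function of the covariance matrix. Consider the even superposition of two coherent states centered at $\pm a$ along the unstable quadrature. Its $p_\rho$ is a mixture of $p_\vac$ shifted by $a$, $-a$ and $0$, with weights proportional to $1$, $1$ and $2\ei^{-a^2}$. For large $a$, its late-time entropy exceeds that of the vacuum by an amount close to $\ln2$. For the Gaussian state with the same covariance matrix, the excess grows like $\ln a$.

The criterion \eqref{Z} is also finer than a comparison of $k$ with a Lyapunov exponent. Multiply the Hamiltonian by $k+b/(1+t)$, with $b\ge0$. The exponent equals $k$ for every $b$. However, $\ei^{2kt}|R_tz|^2=(1+t)^{-2b}$, so the initial state is remembered if and only if $b>\frac12$.

\subsubsection{Oscillator with a frequency ramp}

The second model of Ref.~\cite{SFN} is $\hat H=(\hat p^2+\omega^2\hat q^2)/2$ with $\omega^2=1+\gamma t$. We show that, for $\gamma>0$ and every $k>0$,
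\begin{equation}
S(\rho_t)=\tfrac12\ln(\gamma t)+1+\ln\frac{2\bar n_B+1}4+o(1).
\label{ramp}
\end{equation}

The quantity $p^2+\omega^2q^2$ does not decrease along classical trajectories. Hence $|R_sz|^2\ge|z|^2/(1+\gamma s)$ and $Z=\{0\}$, so it suffices to treat the vacuum. In the canonical variables $(\sqrt\omega\,q,\ p/\sqrt\omega)$, write its covariance matrix as
\[
\begin{pmatrix}a+\re\zeta&\im\zeta\\ \im\zeta&a-\re\zeta\end{pmatrix},\qquad|\zeta|\le a .
\]
The equations for the second moments become
\begin{align*}
\dot a&=-2ka+\frac{\gamma}{2\omega^2}\re\zeta+\frac\kappa2\Big(\omega+\frac1\omega\Big),\\
\dot\zeta&=-2(k+i\omega)\zeta+\frac{\gamma}{2\omega^2}\,a+\frac\kappa2\Big(\omega-\frac1\omega\Big).
\end{align*}
By the first equation, $u=a/\omega$ obeys $\dot u=-(2k+o(1))u+\kappa/2+o(1)$. Thus $a/\omega\to\kappa/4k$. By the second, $\tilde\zeta=\zeta+i\kappa/4$ obeys $\dot{\tilde\zeta}=-2(k+i\omega)\tilde\zeta+O(1)$, so $\zeta$ stays bounded. Therefore
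\[
\nu=\sqrt{a^2-|\zeta|^2}\sim(2\bar n_B+1)\,\omega/4 ,
\]
which proves Eq.~\eqref{ramp}.

The entropy does not saturate, and the damping constant drops out of its asymptotics. Physically, the bath pushes the system toward a state that is more and more squeezed relative to the instantaneous oscillator, and the fast rotation turns this squeezing into entropy. This corrects the conclusion of Ref.~\cite{SFN} that strong damping leads to a finite limit in this model too. The noise integral used there contains $R_{t'-t}$, which equals the required propagator $R_{t'}R_t^{-1}$ for constant Hamiltonians but not for the ramp.

For $\gamma<0$ the potential eventually turns over. Put $\theta=|\gamma|^{-2/3}(|\gamma|t-1)$ and $\Theta=\frac23\theta^{3/2}$. The solutions $q=\mathrm{Ai}(\theta)$ and $q=\pi|\gamma|^{-1/3}\mathrm{Bi}(\theta)$ have unit Wronskian. We take their initial data as $z$ and $z'$. The first decays faster than any exponential, so $z\in Z$ for every $k$. From $\mathrm{Bi}'(\theta)\sim\pi^{-1/2}\theta^{1/4}\ei^\Theta$ and l'H\^opital's rule, we get $J\sim\pi\kappa\,\ei^{2kt+2\Theta}/(2|\gamma|^{1/3})$. Equation \eqref{Sone} then yields
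\begin{equation}
S(\rho_t)=\frac{2(|\gamma|t-1)^{3/2}}{3|\gamma|}-kt+\tfrac12\ln\frac{\ei\,\kappa}{4|\gamma|^{1/3}}+h(p_\rho)+o(1).
\end{equation}
In this case no damping is strong enough to erase the initial state.

\section{Conclusion}
\label{conclusion}

We have shown that every quadratic Lindblad dynamics of finitely many modes has a terminal channel, computable from the classical flow and the diffusion matrix. It determines the late-time state in trace norm for all initial states, and the von Neumann entropy up to $o(1)$ for all initial states of finite energy.

With a thermal bath, the competition between instability and dissipation is decided by the integral \eqref{Z}. Either the initial state is forgotten, or what remains of it is the outcome of a noisy measurement of commuting quadratures. Forgetting is distinct from entropy saturation: the critical inverted oscillator and the increasing ramp both forget, while their entropy grows as $\frac12\ln t$.

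The general theorems give no rate of convergence, since that depends on how fast $G_t$ converges on $F$ and diverges outside it. They also rely on the monotonicity of $K_t$. They therefore do not cover non-Markovian reduced dynamics, such as the closed-system entanglement problem of Refs.~\cite{BHY,HBMR,DH}.

\end{document}
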